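# Boris methods of arbitrary uniform order for general strong magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p$ we construct an explicit, symmetric, volume-preserving particle pusher from a fixed number of the drifts, kicks and rotations of the Boris method. It has order $p$ in the position, the parallel velocity and the perpendicular speed, uniformly in the strength of the magnetic field. The field may vary in time, direction and intensity. There is no nonresonance condition and no relation between the step size and the gyroperiod. We also bound the error of the full velocity, and prove that the position and velocity bounds are optimal among all deterministic algorithms. For interacting particles the method keeps its order when the intensity is constant. When the intensity varies, no method of this type has uniform order greater than one.

## 1. Introduction

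Consider

$$\dot x=v,\qquad \dot v=v\times B(t,x)+E(t,x),\qquad 0\le t\le T, \tag{1}$$

in $\mathbb R^3$. Write $B=\Omega b$ with $\Omega=|B|>0$, and put

$$\Lambda=\Omega(0,x(0)),\qquad v_\parallel=(v\cdot b)b,\qquad v_\perp=v-v_\parallel .$$

We want error bounds that hold for all $\Lambda$, with one step possibly covering arbitrarily many gyrations.

Let $\mathcal S$ be the algebra of smooth functions $g:(0,\infty)\to\mathbb R$ with $\sup_\theta|\theta^jg^{(j)}(\theta)|<\infty$ for all $j\ge0$. A *filter* is a function $f(\theta)=\beta\theta+g(\theta)$ with $\beta\in\mathbb R$ and $g\in\mathcal S$. In particular, filters have no poles.

A *Boris composition* with step $h$ is a finite composition of the following stages, each with its own constant $a$ or filter $f$:

- drift: $(t,x)\mapsto(t+ah,\;x+ahv)$;
- kick: $v\mapsto v+ahE(t,x)$;
- rotation: $v\mapsto v_\parallel+\cos\phi\,v_\perp+\sin\phi\,v\times b$, where $\phi=\operatorname{sgn}(h)\,f(|h|\Omega(t,x))$.

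The Boris method [1] is of this form, with $f(\theta)=2\arctan(\theta/2)$. Every Boris composition is explicit, uses no derivatives of the fields, and preserves phase-space volume. It conserves $|v|$ exactly when $E=0$. It is symmetric if its list of stages is palindromic.

### 1.1 Results

**Hypothesis (H).** For some $M\ge1$ and $0<\eta\le1$ we have $|v(0)|\le M$ and, on the unit neighbourhood of the curve $\{(t,x(t)):0\le t\le T\}$, $B\in C^{p+1}$ and

$$\|b\|_{C^{p+1}}\le M,\qquad \|E\|_{C^p}\le M,\qquad |\partial_{t,x}^\alpha\Omega|\le M\eta\,\Omega\quad(1\le|\alpha|\le p+1).$$

A general strong field $B_0(t,x)/\varepsilon$, with $B_0$ smooth and bounded away from zero, satisfies (H) with $\eta=1$. Fields of constant intensity and maximally ordered fields $B_0(\varepsilon x)/\varepsilon+B_1(t,x)$ satisfy it with $\eta\Lambda=O(1)$. The initial perpendicular velocity need not be small.

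**Theorem 1 (uniform order $p$).** For every $p\ge1$ there is a symmetric Boris composition, depending only on $p$, with the following property. There are $C,h_0>0$, depending only on $p,M,T$, such that under (H), for all $0<h\le h_0$ and $t_n=nh\le T$,

$$|x_n-x(t_n)|+|v_{n,\parallel}-v_\parallel(t_n)|+\big||v_{n,\perp}|-|v_\perp(t_n)|\big|\le Ch^p, \tag{2}$$

$$|v_n-v(t_n)|\le C\min\{1,(1+\eta\Lambda)h^p\}. \tag{3}$$

Thus the full velocity has uniform order $p$ for constant intensity and for maximal ordering. For general fields, the factor $\eta\Lambda$ in (3) cannot be removed by any method.

**Theorem 2 (optimality).** Let $T=1$. For every $p$ there are $M,c>0$ such that the following holds for all $\Lambda\ge1$, $0<\eta\le1$ and $N\ge1$. Consider any deterministic algorithm that evaluates the fields, and possibly their derivatives, at no more than $N$ adaptively chosen points. On the problems satisfying (H) with these parameters, its worst-case errors at time $1$ are at least

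$$cN^{-p}\ \text{ in }x,\qquad c\min\{1,(1+\eta\Lambda)N^{-p}\}\ \text{ in }v.$$

This remains true if $E$ is electrostatic and $B$ is a static vacuum field known exactly to the algorithm.

The method of Theorem 1 uses $O(1/h)$ evaluations, so it attains both bounds up to constants.

Finally, consider $\mathcal N$ interacting particles,

$$\dot x_j=v_j,\qquad \dot v_j=v_j\times B(t,x_j)+E(t,x_j)+\frac1{\mathcal N}\sum_iE_1(x_j-x_i). \tag{4}$$

Each stage of a composition is applied to all particles. Kicks use the total electric force, and rotations use each particle's own value of $B$.

**Theorem 3 (self-consistent fields).**

(a) Suppose $|B|\equiv\Lambda$, and that $\|b\|_{C^{p+1}}$, $\|E\|_{C^p}$, $\|E_1\|_{C^p}$ and all $|v_j(0)|$ are at most $M$. Then the method of Theorem 1 has error at most $Ch^p$ in all positions and velocities for $h\le h_0$. The constants are independent of $\Lambda$ and $\mathcal N$.

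(b) For every Boris composition there are $c>0$, a kernel $E_1\in C_c^\infty$, initial data for two particles, and a static divergence-free field $B_0$, bounded with all derivatives and with $|B_0|\ge1$, such that the following holds. For $B=B_0/h$, $E=0$ and a sequence $h\to0$, the maximal error in the positions and speeds on $[0,1]$ is at least $ch$.

### 1.2 Previous results

*Boris and splitting methods.* Classical volume-preserving splittings [17] have error constants that grow with $|B|$. For maximal ordering, Hairer, Lubich and Wang [3] proved second order for a filtered Boris method, assuming $h|B|\lesssim1$ and nonresonance. Hairer, Lubich and Shi [4] treated large steps in mildly nonuniform fields. Wang and Zhao [5] obtained uniform first-order bounds under maximal ordering. Hu, Li and Wang [6] proved the bound $O(\varepsilon^{q-2}h^2)$ for fields $B_0(\varepsilon^qx)/\varepsilon$, $1\le q\le2$, with steps that resolve the gyration.

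Our starting point is the paper of Hochbruck and Merk [2] on constant $B$. They prove uniform first order without a nonresonance condition, and second order in $x$ and $v_\parallel$ with one. They leave nonconstant fields open. The conclusion of [15] likewise asks for higher-order, uniformly accurate, structure-preserving methods for position-dependent fields.

*Other uniformly accurate methods.* Exponential integrators using field derivatives reach arbitrary order for planar motion in constant or maximally ordered fields [7]; see also [8], and [9] for a three-dimensional exponential integrator. For systems with one fixed fast frequency, high-order schemes are given in [12, 13], including implicit geometric ones and derivative-free ones.

The closest work on general fields is by Chartier, Crouseilles, Lemou, Méhats and Zhao [10, 11]. For constant intensity in three dimensions they give second-order multiscale schemes. Their volume-preserving scheme, based on [14], has error $O(m^{-2})$ at cost $m^2$. For varying intensity they reparametrize time and interpolate back, obtaining uniform second order except in the gyrophase. They leave the self-consistent problem open in that case.

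To my knowledge, no volume-preserving one-step method was known to have even uniform order two for general fields. The lower bounds in Theorems 2 and 3(b) also appear to be new.

### 1.3 Method and scope

The proof uses three known tools: normal forms for nearly periodic systems [18], processing and commutator constructions for splitting methods [19], and the time change of [10, 11]. The time change enters only the analysis.

There are two new ingredients. First, identity (9) below shows that the guiding-centre normal form can be generated, to any order, by Boris stages with bounded filters. Second, formula (16) joins a small-step and a large-step method without losing volume preservation.

The construction is finite and effective, but it produces many stages, some backwards in time. I have not optimized or implemented it. The results concern fixed time intervals, not the drift time scale $t\sim\Lambda$ studied, for example, in [4, 16].

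## 2. An abstract form of Theorem 1

We identify vector fields with derivations. We write $[X,Y]=XY-YX$, $e^X$ for the time-one flow, and $\varphi^*X=(d\varphi)^{-1}X\circ\varphi$. For $C^1$ fields,

$$\tfrac{d}{ds}(e^{sX})^*Y=(e^{sX})^*[X,Y]. \tag{5}$$

Consider a finite-dimensional normed space with a linear coordinate $t$ of norm one. Let $z(t)$, $0\le t\le T$, be a solution, parametrized by this coordinate, of

$$\dot z=D(z)+\Omega(z)R(z),\qquad D=A+K.$$

Put $\Lambda=\Omega(z(0))$, and assume:

**(a)** $R$ has a $2\pi$-periodic flow $\rho_\phi$ that leaves $t$ and $\Omega>0$ invariant. Also $At=1$ and $Kt=0$.

**(b)** $\rho_\phi^*A$ and $\rho_\phi^*K$ are trigonometric polynomials in $\phi$ of degree at most $3$.

**(c)** Let $\Sigma=\{\rho_\phi z(t):\phi\in\mathbb R,\ 0\le t\le T\}$. On a $\rho$-invariant open set containing the unit neighbourhood of $\Sigma$,

$$\|A\|_{C^p},\ \|K\|_{C^p},\ \|R\|_{C^{p+1}},\ \|d\rho_\phi\|_{C^p}\le M,\qquad \|d^j\Omega\|\le M\eta\,\Omega\quad(1\le j\le p+1).$$

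For $h>0$ put $\theta=h\Omega$. We regard a filter $f$ as the invariant function $f(\theta(z))$, and set

$$\rho[f](z)=\rho_{f(\theta(z))}(z)=e^{fR}(z).$$

A *composition* is a finite product of stages $e^{ahA}$, $e^{ahK}$ and $\rho[f]$. Replacing $h$ by $-h$ inverts each stage.

**Theorem 4.** For every $p$ there is a symmetric composition, the same for all systems satisfying (a)–(c), whose iterates satisfy

$$|z_n-\rho_{\phi_n}z(t_n)|\le Ch^p\quad\text{for some }\phi_n\text{ with }|\phi_n|\le C\eta\Lambda h^p, \tag{6}$$

whenever $0<h\le h_0$ and $t_n\le T$. Here $C$ and $h_0$ depend only on $p,M,T$, and not on the dimension.

*Proof of Theorems 1 and 3(a) from Theorem 4.* Take $z=(t,x,v)$ and

$$A=\partial_t+v\cdot\nabla_x,\qquad K=E\cdot\nabla_v,\qquad R=(v\times b)\cdot\nabla_v .$$

Then $\rho_\phi(t,x,v)=(t,x,G_\phi v)$, where the rotation matrix $G_\phi(t,x)$ has trigonometric degree one. Condition (a) is clear. Condition (b) follows from

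$$\rho_\phi^*A=\big(1,\;G_\phi v,\;-G_{-\phi}\big((\partial_t+G_\phi v\cdot\nabla_x)G_\phi\big)v\big),\qquad \rho_\phi^*K=(0,0,G_{-\phi}E).$$

Since $|v(t)|\le M(1+T)$, (H) gives (c) with a larger $M$. The quantities in (2) are Lipschitz functions invariant under $\rho$, so (6) gives (2). It also gives (3), because $|G_\phi v-v|\le|v|\min\{2,|\phi|\}$.

For (4), use the maximum norm over particles, let $\rho_\phi$ rotate all velocities simultaneously, and let $K$ be the total electric force. Then (a)–(c) hold with $\Omega\equiv\Lambda$, $\eta=\min\{1,1/\Lambda\}$, and constants independent of $\mathcal N$. ∎

The same verification gives (6), with the same coefficients and filters, in two further cases.

- **Relativistic motion.** With momentum $u$ and $\gamma=(1+|u|^2)^{1/2}$, take $A=\partial_t+\gamma^{-1}u\cdot\nabla_x$, $\Omega=|B|/\gamma$ and $\eta=1$.
- **Strong perpendicular electric fields.** Let $E=-u_E\times B+E'$, with $u_E$ bounded in $C^{p+1}$ and $E'$ in $C^p$. Take $R=((v-u_E)\times b)\cdot\nabla_v$ and $K=E'\cdot\nabla_v$. Gronwall's inequality bounds $|v-u_E|$.

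**Conventions for Sections 3–5.** Constants depend only on $p,M,T$, and $h$ is small. Degrees in $h$ count only explicit powers of $h$. The function $\theta$ has degree zero and may have any size.

One-step estimates are for starting points within a small fixed distance of $\Sigma$. Every stage has the form $z\mapsto\rho_\phi(z+O(h))$ for some $\phi=\phi(z)$. So does the exact flow over a time $O(h)$, as one sees by undoing the rotation through $\int\Omega\,dt$. A bounded number of such maps therefore stays where (c) holds, and changes $\theta$ by a factor $1+O(h)$.

A composition is *tame* if all its filters lie in $\mathcal S$. By (c) and the chain rule, $g(\theta(z))$ is uniformly bounded in $C^{p+1}$ for each $g\in\mathcal S$. Hence tame compositions and their inverses are uniformly Lipschitz.

## 3. The flows generated by tame compositions

Call a complex vector field $X$ a *$k$-harmonic* if $\rho_\phi^*X=e^{ik\phi}X$. For an invariant function $g$, put $\mathcal T_gX=[gR,X]$.

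**Lemma 5.** Let $X$ be a $C^1$ $k$-harmonic, and let $f,g$ be invariant $C^2$ functions, with $g$ real in (8). Then

$$\mathcal T_gX=ikgX-(Xg)R, \tag{7}$$

$$\rho[g]^*X=\begin{cases}(ik)^{-1}\mathcal T_{e^{ikg}}X,&k\ne0,\\ X+\mathcal T_gX,&k=0,\end{cases} \tag{8}$$

$$\mathcal T_g\mathcal T_fX=ik\,\mathcal T_{gf}X. \tag{9}$$

All these fields are $k$-harmonics.

*Proof.* By (5), $[R,X]=ikX$, which gives (7). Since $(Xg)\circ\rho_\phi=e^{ik\phi}Xg$, the field (7) is a $k$-harmonic.

For a tangent vector $\xi$ we have $d\rho[g]\,\xi=d\rho_\phi\,(\xi+(\xi g)R)$, with $\phi=g(z)$. Thus $\xi=\rho[g]^*X$ solves $\xi+(\xi g)R=e^{ikg}X$. Since $Rg=0$, the solution is $\xi=e^{ikg}(X-(Xg)R)$. By (7), this is (8).

Finally, $(\mathcal T_fX)g=ikf\,Xg$. Applying (7) twice gives

$$\mathcal T_g\mathcal T_fX=ik\big(ikgfX-(g\,Xf+f\,Xg)R\big)=ik\,\mathcal T_{gf}X.\qquad∎$$

Define real vector spaces

$$L_1=\operatorname{span}\{\rho[g]^*W:\ g\in\mathcal S,\ W\in\{A,K\}\},\qquad L_m=\operatorname{span}[L_1,L_{m-1}]\quad(2\le m\le p).$$

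An element of $L_m$ always means a fixed finite expression, with coefficients and functions $g$ independent of $h$ and of the system. All identities used below hold for every system, so the resulting compositions depend only on $p$. Each element of $L_m$ is uniformly bounded in $C^{p+1-m}$. By the Jacobi identity, $[L_i,L_j]\subset L_{i+j}$ for $i+j\le p$.

**Lemma 6.** Every $X\in L_m$ is a sum of $k$-harmonics $X^{(k)}\in L_m^{\mathbb C}$, $|k|\le3m$. Moreover, $\mathcal T_gL_m\subset L_m$ for all $g\in\mathcal S$.

*Proof.* By (b) and Lemma 5, elements of $L_1$ have only harmonics $|k|\le3$. Harmonic indices add under brackets. The space $L_m$ is invariant under $\rho_c^*$ for constant $c$, because $\rho_c^*\rho[g]^*=\rho[g+c]^*$. A discrete Fourier transform writes $X^{(k)}$ as a linear combination of $6m+1$ fields $\rho_c^*X$. This proves the first claim.

Since $\mathcal T_g$ is a derivation, it suffices to prove the second claim for $m=1$. We show that $L_1^{\mathbb C}$ is the span of the fields

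$$W^{(k)},\quad \mathcal T_fW^{(k)}\qquad(W\in\{A,K\},\ |k|\le3,\ f\in\mathcal S).$$

This span is invariant under $\mathcal T_g$ by (9), and it contains $L_1$ by (8).

Conversely, $L_1^{\mathbb C}$ contains $\rho[g]^*W^{(k)}$, the $k$-th harmonic of $\rho[g]^*W$. Taking $g=0$ gives $W^{(k)}$, and taking $k=0$ then gives $\mathcal T_gW^{(0)}$. For $k\ne0$ we may assume $|f|\le\frac12$, by linearity. Then $g=k^{-1}\arccos f$ lies in $\mathcal S$, and (8) gives

$$\mathcal T_fW^{(k)}=\tfrac{ik}{2}\big(\rho[g]^*+\rho[-g]^*\big)W^{(k)}\in L_1^{\mathbb C}.\qquad∎$$

The next lemma turns formal identities into estimates.

**Lemma 7.** Let $X(s)=\sum_{m=1}^ph^mX_m(s)$, $0\le s\le1$, be piecewise continuous in $s$, with $X_m(s)$ uniformly bounded in $C^{p+1-m}$. Its time-one flow $U$ satisfies, for $f\in C^{p+1}$,

$$f\circ U=\Big[1+\sum_{j\ge1}\int_{0<s_1<\dots<s_j<1}X(s_1)\cdots X(s_j)\,ds\Big]_{\le p}f+O\big(h^{p+1}\|df\|_{C^p}\big). \tag{10}$$

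The brackets denote truncation at degree $p$. The norm is taken on a ball of radius $O(h)$ about the starting point.

*Proof.* Iterate the identity $f(z(s))=f(z(0))+\int_0^s(X(s')f)(z(s'))\,ds'$, stopping on each term as soon as its degree exceeds $p$. A term of degree $m\le p$ is bounded in $C^{p+1-m}$, so it can be differentiated once more. The stopped terms give the remainder. ∎

Taking linear functionals of norm one for $f$, we see that two flows with the same truncated series differ by $O(h^{p+1})$.

We use the classical Magnus theorem [20]. It states that the formal logarithm of the series in (10) is a Lie series whose $j$-th term is a universal linear combination of the integrals

$$\int_{0<s_1<\dots<s_j<1}[X(s_{\pi(1)}),[\dots,X(s_{\pi(j)})]]\,ds$$

over permutations $\pi$. For piecewise constant $X(s)$, this is the Baker–Campbell–Hausdorff (BCH) formula.

**Lemma 8.** For every $X=\sum_{m=1}^ph^mX_m$ with $X_m\in L_m$, there is a tame composition $\mathcal C[X]$ with $\mathcal C[X]=e^X+O(h^{p+1})$.

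*Proof.* Consider finite products $U$ of the tame compositions

$$\rho[-g]\circ e^{ahW}\circ\rho[g]=e^{ah\,\rho[g]^*W}.$$

By BCH and Lemma 7, each has a truncated logarithm $\log U\in\sum_{m\le p}h^mL_m$ with $U=e^{\log U}+O(h^{p+1})$. Say that $U$ has leading term $h^mY$ if $\log U\equiv h^mY$ modulo $h^{m+1}$.

Products add leading terms of equal degree. The group commutator of elements with leading terms $hY'$ and $h^{m-1}Y''$, taken in the appropriate order, has leading term $h^m[Y',Y'']$. By induction, every $h^mY$ with $Y\in L_m$ is a leading term.

Now suppose $\log U\equiv X$ modulo $h^m$. Multiply $U$ by an element whose leading term is the degree-$m$ part of $X-\log U$. The congruence then holds modulo $h^{m+1}$. Starting from the identity, $p$ such corrections give $\mathcal C[X]$. ∎

## 4. Methods for bounded and for large $h\Omega$

Write $\Phi_s=e^{s(hD+\theta R)}$ for the exact flow over time $sh$. Fix a nondecreasing $\mu\in\mathcal S$ with $\mu(\theta)=\theta$ for $\theta\le3$ and $\mu(\theta)=4$ for $\theta\ge5$.

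**Proposition 9.** There is a tame composition $P$ with $P=e^{hD+\mu R}+O(h^{p+1})$.

*Proof.* The flow of $\mu R$ is $\rho[s\mu]$. Hence $e^{hD+\mu R}=\rho[\mu]\circ U$, where $U$ is the time-one flow of $hD(s)$ and, by (8),

$$D(s)=\rho[s\mu]^*D=D^{(0)}+\mathcal T_{s\mu}D^{(0)}+\sum_{k\ne0}(ik)^{-1}\mathcal T_{e^{iks\mu}}D^{(k)}.$$

Let $X=\sum_{m\le p}h^mX_m$ be the truncated Magnus logarithm of $U$. If $X_m\in L_m$, then $P=\rho[\mu]\circ\mathcal C[X]$ works, by Lemmas 7 and 8. So we must show that the integrals defining $X_m$ are *finite* linear combinations of brackets.

Insert the formula for $D(s)$ into these integrals. Each slot of an $m$-fold bracket then contains either $D^{(0)}$ or a field $\mathcal T_{f(\mu)}D^{(k)}$. Thus $X_m$ is a finite sum of terms

$$\int\mathcal B(f_1^s,\dots,f_l^s)\,ds,\qquad l\le m.$$

Here $s$ ranges over a simplex and each $f_i^s(u)$ is smooth in $(s,u)$. The map $\mathcal B$ is multilinear and sends functions in $C^\infty(\mathbb R)$ into $L_m^{\mathbb C}$, by Lemma 6. The case $l=0$ is trivial. Otherwise, the chain and product rules give

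$$\mathcal B(f_1,\dots,f_l)=\sum_{|\alpha|\le2m}f_1^{(\alpha_1)}(\mu)\cdots f_l^{(\alpha_l)}(\mu)\,V_\alpha,$$

with vector fields $V_\alpha$ independent of the $f_i$. The integral therefore equals

$$\sum_{|\alpha|\le2m}(\partial^\alpha F)(\mu,\dots,\mu)\,V_\alpha,\qquad F(u_1,\dots,u_l)=\int\prod_if_i^s(u_i)\,ds.$$

Replace $F$ by its Taylor polynomial of degree $2m$ in $u_2-u_1,\dots,u_l-u_1$, with coefficients depending on $u_1$. This changes no derivative of order at most $2m$ on the diagonal. The Taylor polynomial is a finite sum of products $f_1(u_1)\cdots f_l(u_l)$ of smooth functions, independent of the system. So the integral is a finite sum of values of $\mathcal B$. Since $X_m$ is real, it lies in $L_m$. ∎

**Proposition 10.** There is a composition $Q$ such that, whenever $\theta(z)\ge1$,

$$Q(z)=\Phi_{s_*}(z)+O(h^{p+1})\quad\text{for some }s_*=s_*(z)=1+O(\eta h^{p+1}). \tag{11}$$

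*Proof.* **Step 1: a normal form within the spaces $L_m$.** Choose $\nu\in\mathcal S$ with $\nu(\theta)=1/\theta$ for $\theta\ge\frac12$. Then $\theta\nu\in\mathcal S$ as well. For $Y\in L_m$ put

$$\mathcal IY=\sum_{k\ne0}(ik)^{-2}\mathcal T_\nu Y^{(k)}\in L_m.$$

By (9) and Lemma 6,

$$\mathcal T_\theta\mathcal IY=\sum_{k\ne0}(ik)^{-1}\mathcal T_{\theta\nu}Y^{(k)}\in L_m,\qquad \mathcal T_\theta\mathcal IY=Y-Y^{(0)}\ \text{ where }\theta>\tfrac12. \tag{12}$$

Let $S=\sum_{m\le p}h^mS_m$ with $S_m\in\mathcal IL_m$. By (12), the field $[S,\theta R]=-\mathcal T_\theta S$ has coefficients in the spaces $L_m$. It is therefore uniformly bounded, although $\theta R$ is not. Iterating (5) gives

$$(e^S)^*(hD+\theta R)=\theta R+\Big[\sum_{j\ge0}\frac{\operatorname{ad}_S^j(hD)}{j!}-\sum_{j\ge0}\frac{\operatorname{ad}_S^j\mathcal T_\theta S}{(j+1)!}\Big]_{\le p}+O(h^{p+1}).$$

The remainder is uniform in the supremum norm. Indeed, the coefficients of degree at most $p$ are bounded in $C^1$, and we stop expanding a term once its degree exceeds $p$.

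The coefficient of $h^m$ is $Y_m-\mathcal T_\theta S_m$, where $Y_1=D$ and $Y_m\in L_m$ depends only on $S_1,\dots,S_{m-1}$. Define recursively $S_m=\mathcal IY_m$, and put $Z=\sum_{m\le p}h^mY_m^{(0)}$. Then $\rho_\phi^*Z=Z$, and

$$(e^S)^*(hD+\theta R)=\theta R+Z+O(h^{p+1})\qquad\text{where }\theta>\tfrac12. \tag{13}$$

**Step 2: the exact flow.** Let $\theta_0=\theta(z)\ge1$. All points below have $\theta=\theta_0(1+O(h))$, so (13) applies. For $0\le s\le2$ put

$$w(s)=e^{-S}\Phi_s(z),\qquad w_0=w(0),\qquad \Gamma(s)=\int_0^s\theta(w(s'))\,ds'.$$

By (13), $y(s)=\rho_{-\Gamma(s)}w(s)$ solves $y'=Z(y)+O(h^{p+1})$. Hence $y(s)=e^{sZ}w_0+O(h^{p+1})$. Since $\theta$ is invariant and $d\theta=O(\eta\theta_0)$,

$$\Phi_s(z)=e^S\rho_{\Gamma(s)}e^{sZ}w_0+O(h^{p+1}),\qquad \Gamma'(s)=\theta(e^{sZ}w_0)+O(\eta\theta_0h^{p+1})\ge\tfrac12\theta_0. \tag{14}$$

**Step 3: the method.** Let $\beta_0,\dots,\beta_p$ be the weights of the quadrature rule on $[0,1]$ with nodes $j/p$ that is exact for degree $p$. Define

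$$Q=\mathcal C[S]\circ\rho[\beta_p\theta]\circ\mathcal C[Z/p]\circ\rho[\beta_{p-1}\theta]\circ\cdots\circ\mathcal C[Z/p]\circ\rho[\beta_0\theta]\circ\mathcal C[-S].$$

We follow $z$ through these factors, writing the current point as $\rho_\gamma\big(e^{jZ/p}w_0+O(h^{p+1})\big)$ for a number $\gamma$. After $\mathcal C[-S]$ this holds with $\gamma=j=0$.

The factor $\rho[\beta_j\theta]$ changes only $\gamma$, adding to it $\beta_j\theta(e^{jZ/p}w_0)+O(\eta\theta_0h^{p+1})$. The factor $\mathcal C[Z/p]$ replaces $j$ by $j+1$, because $e^{Z/p}$ commutes with $\rho_\gamma$ and the maps $\rho_{\pm\gamma}$ are uniformly Lipschitz. At the end,

$$Q(z)=e^S\rho_\gamma e^Zw_0+O(h^{p+1}),\qquad \gamma=\sum_j\beta_j\theta(e^{jZ/p}w_0)+O(\eta\theta_0h^{p+1}).$$

By Lemma 7 with $f=\theta$, the function $s\mapsto\theta(e^{sZ}w_0)$ differs from a polynomial of degree at most $p$ by $O(\eta\theta_0h^{p+1})$. Hence $\gamma=\Gamma(1)+O(\eta\theta_0h^{p+1})$. Since $\Gamma'\ge\theta_0/2$, there is $s_*=1+O(\eta h^{p+1})$ with $\Gamma(s_*)=\gamma$. Now (14) gives (11). ∎

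Both $P$ and $Q$ advance $t$ by exactly $h$. Indeed, each advances it by $h$ times the sum of its drift coefficients. Applying Propositions 9 and 10 to a constant field with $\Omega=1/h$, and letting $h\to0$, shows that this sum is $1$.

## 5. Proof of Theorem 4

**Stability after a time change.** By (a) and (c), $\log\Omega$ has bounded derivative along the solution and bounded gradient. Hence $C^{-1}\Lambda\le\Omega\le C\Lambda$ near $\Sigma$. Let $\psi_\sigma$ be the flow of

$$\frac\Lambda\Omega(D+\Omega R)=F+\Lambda R,\qquad F=\frac\Lambda\Omega D.$$

It has the same orbits as the exact flow. We use the norm $\|z\|_\eta=|z|+|t(z)|/\eta$, in which the maps $\rho_\phi$ are uniformly Lipschitz.

The curve $y(\sigma)=\rho_{-\Lambda\sigma}\psi_\sigma(z)$ solves

$$y'=(\rho_{\Lambda\sigma}^*F)(y). \tag{15}$$

The right side is bounded and Lipschitz. Its $t$-component is $\Lambda/\Omega$, whose gradient is $O(\eta)$. So it is also uniformly Lipschitz in $\|\cdot\|_\eta$, and so is $\psi_\sigma$ for $\sigma=O(h)$.

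Call a composition $\Psi$ *accurate at $z$* if

$$\|\Psi(z)-\psi_\sigma(z)\|_\eta\le C|h|^{p+1}\quad\text{for some }\sigma\text{ with }|\sigma|\le C|h|.$$

The two points compared in (11) have $t$-coordinates differing by $h|s_*-1|=O(\eta h^{p+2})$. Hence $Q$ is accurate where $\theta\ge1$. By Proposition 9, $P$ is accurate where $\theta\le2$.

**Joining the two methods.** Let $\widetilde Q$ be obtained from $Q$ by replacing every filter $f$ by $f\circ\mu$. It is tame. Define

$$\Psi_h=Q\circ\widetilde Q^{-1}\circ P. \tag{16}$$

This composition advances $t$ by exactly $h$. We claim that it is accurate for all values of $\theta$.

If $\theta(z)\le2$, every stage is evaluated where $\theta<3$, and there $\mu(\theta)=\theta$. So $Q$ and $\widetilde Q^{-1}$ cancel exactly, and $\Psi_h(z)=P(z)$.

Suppose $\theta(z)>2$. The map $\widetilde Q$ is the method $Q$ applied to the system with frequency $\mu(h\Omega)/h$. That system satisfies (a), (b) and the bounds in (c), with $\eta=1$ and a larger $M$. These are all that Proposition 10 uses. Its vector field $hD+\mu R$ is bounded, so the time shift in (11) can be absorbed in the remainder:

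$$\widetilde Q(z)=e^{hD+\mu R}(z)+O(h^{p+1})=P(z)+O(h^{p+1}).$$

Since $\widetilde Q^{-1}$ is uniformly Lipschitz, $z'=\widetilde Q^{-1}P(z)$ satisfies $z'=z+O(h^{p+1})$. Also $t(z')=t(z)$, so $\|z'-z\|_\eta=O(h^{p+1})$. Accuracy of $Q$ at $z'$ and the Lipschitz bound on $\psi_\sigma$ prove the claim.

**Symmetry.** Applying the same argument to $(-A,-K,-R)$, with time coordinate $-t$, shows that $\Psi_{-h}$ is accurate. Inverses and products of accurate maps are accurate, by the group property and the Lipschitz bound on $\psi_\sigma$. Therefore

$$\Psi_{-h/2}^{-1}\circ\Psi_{h/2}$$

is accurate. It is palindromic and advances $t$ by $h$. This is the method of Theorem 4.

**Global error.** Write $z_{n+1}=\psi_{\sigma_n}(z_n)+d_n$, with $|\sigma_n|\le Ch$ and $\|d_n\|_\eta\le Ch^{p+1}$. Put $s_n=\sum_{j<n}\sigma_j$ and

$$e_n=\|\rho_{-\Lambda s_n}z_n-\rho_{-\Lambda s_n}\psi_{s_n}(z_0)\|_\eta .$$

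Gronwall's inequality for (15), between $s_n$ and $s_{n+1}$, gives $e_{n+1}\le e^{Ch}e_n+Ch^{p+1}$. Hence $e_n\le Ch^p$ for $nh\le T$.

The point $\psi_{s_n}(z_0)$ lies on the exact orbit, continued slightly beyond $[0,T]$ if necessary. Call it $z(t_n^*)$. Since $t(z_n)=t_n$, the bound on $e_n$ gives

$$|z_n-z(t_n^*)|\le Ch^p,\qquad |t_n^*-t_n|\le C\eta h^p.$$

Thus $z(t_n^*)=\psi_\delta z(t_n)$ with $|\delta|\le C\eta h^p$. By (15), this point is $\rho_{\Lambda\delta}z(t_n)+O(\delta)$, which proves (6). For small $h$ these bounds also show, by induction on $n$, that all points stay in the neighbourhood of $\Sigma$ where the one-step estimates hold. ∎

## 6. Proof of Theorem 2

We combine Poincaré's solution for a magnetic monopole [21] with the standard bump-function argument of information-based complexity [22]. Constants depend only on $p$.

Put $r_0=10/\eta$ and $q=\Lambda r_0^2$. With $r=|x|$ and $n=x/r$, take

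$$B=\frac{q\,n}{r^2},\qquad E=a(r)\,n,\qquad x(0)=r_0e_1,\qquad v(0)=e_1+e_2.$$

Here $a\ge0$ is smooth, supported in $I=[r_0,r_0+\frac14]$, and $\|a\|_{C^p}\le1$. The field $B$ is divergence-free and curl-free away from the origin. We shall see that $r(t)\ge r_0$, so (H) holds with $M=M(p)$.

**The exact solution.** Direct differentiation gives $\frac{d}{dt}(x\times v)=q\dot n$. Hence

$$J=x\times v-qn=r_0e_3-qe_1$$

is constant. It follows that $|x\times v|=r_0$ and $\dot n=J\times n/r^2$. Let $\mathcal R_\varphi$ denote rotation about $J$ through the angle $\varphi$. Then

$$v=\mathcal R_\varphi V,\qquad V=\dot r\,e_1+\frac{r_0}{r}e_2,\qquad \varphi(t)=|J|\int_0^t r(s)^{-2}ds.$$

The radial motion satisfies $\ddot r=r_0^2/r^3+a(r)>0$ and

$$\dot r^2=2-\frac{r_0^2}{r^2}+2\int_{r_0}^ra. \tag{17}$$

In particular, $1\le\dot r\le2$.

**Dependence on $a$.** Let bars denote the solution with $a=0$, and put $\delta=\int a$. Compare the travel times $\int dr/\dot r$ using (17). The particle reaches any radius in $[r_0,r_0+2]$ earlier than for $a=0$, by a time between $0$ and $C\delta$. The gain is at least $c\delta$ for radii at least $r_0+\frac12$. Together with (17), this gives

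$$0\le r-\bar r\le C\delta\ \text{ and }\ |V-\bar V|\le C\delta\ \text{ on }[0,1],\qquad r-\bar r\ge c\delta\ \text{ on }[\tfrac12,1].$$

Thus $|x(1)-\bar x(1)|\ge c\delta$. Since $q\le|J|\le2q$, we also obtain

$$c\,\eta\Lambda\delta\le\bar\varphi(1)-\varphi(1)\le C\eta\Lambda\delta.$$

Choose $c_1>0$ so that this angle is at most $\pi$ whenever $\eta\Lambda\delta\le c_1$. The vector $e_2$ is orthogonal to $J$, and $V\cdot e_2\ge\frac12$. So in that case

$$|v(1)-\bar v(1)|\ge c\,\eta\Lambda\delta-C\delta.$$

On the other hand, $|v(1)|^2-|\bar v(1)|^2=2\delta$, so $|v(1)-\bar v(1)|\ge c\delta$. Combining the two inequalities,

$$|v(1)-\bar v(1)|\ge c(1+\eta\Lambda)\delta\qquad\text{if }\eta\Lambda\delta\le c_1.$$

**The adversary.** Run the algorithm with $a=0$, and divide $I$ into $2N$ equal intervals. At least $N$ of them contain no sampled radius in their interior. Inside each of these, place a rescaled copy of a fixed bump function, with height at most $cN^{-p}$. This gives an admissible $a$ with any prescribed $\delta\in[0,c_2N^{-p}]$, for some $c_2>0$.

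The algorithm receives the same data for this $a$ as for $a=0$, so it returns the same answer. On one of the two problems, its error is at least half the distance between the two solutions. Take $\delta=c_2N^{-p}$ for the position, and $\delta=\min\{c_2N^{-p},\,c_1/(1+\eta\Lambda)\}$ for the velocity. ∎

## 7. Proof of Theorem 3(b)

Let the composition have $m$ kicks. Let $\Theta=\{\pi,3\pi,\dots,(4m+1)\pi\}$, a set of $2m+1$ numbers, and fix $X_1=0$, $X_2=10e_1$.

For $\theta_1,\theta_2\in\Theta$, choose $B_0=\omega(x\cdot e_1)e_3$, with $\omega\ge1$ smooth and bounded with all derivatives, such that $|B_0|=\theta_j$ near $X_j$. Choose an odd kernel $E_1\in C_c^\infty$ with $E_1(y)=-2(y-X_1+X_2)$ near $X_1-X_2$.

Identify the plane orthogonal to $e_3$ with $\mathbb C$, and put $\zeta_j=x_j-X_j$ and $\Omega_j=\theta_j/h$. For small $\zeta_j$, system (4) reads

$$\dot\zeta_j=w_j,\qquad \dot w_1=-i\Omega_1w_1+(\zeta_2-\zeta_1),\qquad \dot w_2=-i\Omega_2w_2+(\zeta_1-\zeta_2).$$

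Start from $\zeta_1=\zeta_2=w_1=0$ and $w_2=1$. Let $h=1/n$ with $n$ even.

**The exact solution.** The quantity $|w_1|^2+|w_2|^2+|\zeta_1-\zeta_2|^2$ is conserved. Integrating the equations for $w_j$ therefore gives $\zeta_j=O(h)$. Duhamel's formula then gives $w_j=e^{-i\Omega_jt}w_j(0)+O(h)$. Substituting into the integrated equations,

$$\zeta_1=O(h^2),\qquad \zeta_2=\frac{h}{i\theta_2}\big(1-e^{-i\Omega_2t}\big)+O(h^2). \tag{18}$$

Using Duhamel's formula again,

$$|w_1(1)|=\Big|\int_0^1e^{i\Omega_1t}(\zeta_2-\zeta_1)\,dt\Big|=\frac{h}{\theta_2}\,\mathbf 1_{\theta_1=\theta_2}+O(h^2). \tag{19}$$

**The numerical solution.** Suppose that the maximal error in the positions and speeds is $o(h)$ for every pair in $\Theta^2$. We derive a contradiction.

Use the variables $\xi_j=\zeta_j/h$ and $w_j$. Drifts and rotations are then linear maps independent of $h$. They act on each particle separately and depend only on its own $\theta_j$. A kick adds $ah^2(\xi_2-\xi_1)$ to $w_1$ and subtracts the same amount from $w_2$.

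Without kicks, one step has the form $(\xi,w)\mapsto(\xi+\kappa(\theta)w,\lambda(\theta)w)$. Comparing the first two steps with (18) gives

$$\kappa(\theta)=\frac{2}{i\theta},\qquad \kappa(\theta)(1+\lambda(\theta))=0\qquad(\theta\in\Theta).$$

Thus $\lambda=-1$ on $\Theta$, and two steps without kicks give the identity.

Two full steps therefore have matrix $I+h^2H+O(h^4)$, with $H$ independent of $h$. The powers of this matrix up to $n/2$ are bounded, so the particles remain in the region where the system is linear. The matrix for $n$ steps is $I+\frac h2H+O(h^2)$. Hence

$$w_{1,n}=\tfrac h2\,\chi(\theta_1,\theta_2)+O(h^2),$$

where $\chi$ is the entry of $H$ that maps $w_2$ to $w_1$.

The matrix $H$ is a sum of one contribution from each of the $2m$ kicks. So

$$\chi(\theta_1,\theta_2)=\sum_{l=1}^{2m}\alpha_l(\theta_1)\,\beta_l(\theta_2).$$

Here $\beta_l$ is the value of $\xi_2$ at the $l$-th kick, computed without kicks. The factor $\alpha_l$ is the coefficient of that kick times the later rotations of particle $1$.

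The matrix $(\chi(\theta_1,\theta_2))_{\Theta\times\Theta}$ therefore has rank at most $2m$. But (19) and the assumed accuracy force it to be diagonal with nonzero diagonal entries, so its rank is $2m+1$. This contradiction proves the theorem. ∎
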